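\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\numberwithin{equation}{section}

\title[Nine divisors of Gushel--Mukai fourfolds]
{Nine Noether--Lefschetz divisors of Gushel--Mukai fourfolds, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J35, 14J45, 14J26}

\begin{document}

\begin{abstract}
Staglian\`o described the first nine Noether--Lefschetz divisors of
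Gushel--Mukai fourfolds by means of machine computations. We prove his theorem
without a computer, by reducing it to the vanishing of one cohomology group
that does not involve the fourfold.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y\subset\PP^8$ be a smooth hyperplane section of the complex Grassmannian
$\GG(1,4)$. The smooth quadric sections $X\subset Y$ are the \emph{ordinary
Gushel--Mukai fourfolds}, or GM fourfolds. Following Hassett's treatment of
cubic fourfolds, Debarre, Iliev and Manivel \cite{DIM} showed that those with
an extra Hodge class form countably many divisors in the moduli space. They
described the first three divisors through surfaces lying on their general
members.

Hoff and Staglian\`o \cite{HS} added the divisor of discriminant $20$, and
Staglian\`o \cite[Theorem~2.1]{St} described all of the first nine. Both papers
use the method of Nuer \cite{Nu}. A computer produces equations of a surface
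$S$ and of a fourfold $X\supset S$, tests their smoothness, finds the class of
$S$, and calculates the cohomology of $N_{S/Y}$ and $N_{S/X}$. The running times
listed in \cite{St} add up to about forty hours. We know of no other proof.

Here we prove the same theorem by hand (Theorem~\ref{main}), for all sixteen
rows of \cite[Table~1]{St} that are stated there to give a divisor. The main
observation is that, by Serre duality, the whole count of parameters follows
from
\begin{equation}\label{star}
H^1(S,N_{S/Y}(-2))=0. \tag{$*$}
\end{equation}
Two elementary constructions, of conic bundles and of blown-up del Pezzo
surfaces, reach all nine divisors. For each construction, one short argument
gives \eqref{star}.

The list of surfaces is Staglian\`o's, and the incidence correspondence is the
one used in \cite{Nu,HS,St}. Proposition~\ref{criterion} is in the spirit of
Bloch's semiregularity \cite{Bl}. Lemma~\ref{embed} is a version, for nodal
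curves and in coordinates, of the Lazarsfeld--Mukai construction of maps to
Grassmannians (compare \cite{vB}). Its formula is the classical quadratic
parametrization of $Y$, which also appears in \cite{St}. The exchange of factors
in Subsection~\ref{van-blow} is the symmetry of Gaussian maps \cite{Wa}.

Section~\ref{prelim} contains background and our tools. In Section~\ref{descr}
we construct the surfaces and state the theorem. In Section~\ref{comp} we verify
\eqref{star}.

\section{Preliminaries}\label{prelim}

Let $V$ be a $5$-dimensional vector space and
$G=\GG(1,4)\subset\PP(\bigwedge^2V)$, with tautological bundles $\cU$ and $\cQ$
of ranks $2$ and $3$. A hyperplane section $Y$ of $G$ is smooth exactly when the
skew form defining it has rank $4$. Such sections are projectively equivalent
and have $K_Y=\cO_Y(-4)$. We write $H$ for the hyperplane class and $\cI_S$ for
the ideal sheaf of $S$ in $Y$.

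\subsection{Noether--Lefschetz divisors and discriminants}\label{NL}

We use the following standard facts (see \cite[Sections 4, 6, 7]{DIM},
\cite[Corollary~6.3]{DK} and \cite{De}). The smooth members of
$|\cO_Y(2)|=\PP^{39}$ form a versal family. They map to the $24$-dimensional
moduli space $\mathcal M$, and the fibers are the orbits of the $15$-dimensional
group $\mathrm{Aut}(Y)$. The local period map is a submersion. Let
$\mathfrak p:\mathcal M\to\cD$ be the global one.

A primitive rank $3$ lattice of Hodge classes on $X$ containing
$H^4(G,\mathbb Z)$ has discriminant $d\equiv0,2,4\pmod 8$, and $d\geq10$ by a
theorem of O'Grady (see \cite{De}). For $4\mid d$, the fourfolds carrying such a
lattice form an irreducible divisor $\mathfrak p^{-1}(\cD_d)$. Otherwise they
form two irreducible divisors $\mathfrak p^{-1}(\cD'_d)$ and
$\mathfrak p^{-1}(\cD''_d)$. The second is the one where $\sigma_{1,1}$ pairs
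evenly with the lattice.

Let $S\subset X$ be a smooth surface of sectional genus $g$ and class
$a\sigma_{3,1}+b\sigma_{2,2}$, so that $\deg S=a+b$ and $b=c_2(\cU^\vee|_S)$.
The lattice spanned by $H^4(G,\mathbb Z)$ and $[S]$ has discriminant
\begin{equation}\label{disc}
\begin{gathered}
d=4(S)^2_X-2b^2-2(a-b)^2,\\
\text{where}\quad (S)^2_X=a+2b+4g+2K_S^2-12\chi(\cO_S)-4 .
\end{gathered}
\end{equation}
If $0<d<40$, this lattice is primitive, because a proper overlattice would have
discriminant less than $10$. The invariants of $S$ then determine an irreducible
divisor $\mathcal M_S\subset\mathcal M$ containing $[X]$.

\subsection{A criterion replacing the count of parameters}

\begin{proposition}\label{criterion}
Let $S\subset Y$ be a smooth rational or K3 surface for which \eqref{disc} gives
$0<d<40$. Assume \eqref{star}, and assume that
\begin{equation}\label{quad}
\cI_S(2)\text{ is globally generated},\qquad H^1(\cI_S(2))=H^1(\cO_S(2))=0 .
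\end{equation}
Then $H^1(N_{S/Y})=0$, so $[S]$ lies on a unique component $\mathcal S$ of the
Hilbert scheme of $Y$. The GM fourfolds containing a smooth member of
$\mathcal S$ form a dense subset of $\mathcal M_S$. A general quadric section
$X\supset S$ is smooth, and
\begin{equation}\label{numbers}
\begin{aligned}
h^0(N_{S/X})&=2\chi(\cO_S)+2g-1+\deg S-(S)^2_X,\\
h^0(N_{S/Y})&=h^0(N_{S/X})+\chi(\cO_S(2))-1,\\
h^0(\cI_S(2))&=40-\chi(\cO_S(2)).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
A general $X\supset S$ is smooth away from $S$ by Bertini's theorem. Along $S$,
the differential of its equation is a general section of the globally generated
rank $3$ bundle $N^\vee_{S/Y}(2)$, so it vanishes nowhere. Put $N=N_{S/X}$ and
consider
\begin{equation}\label{normal}
0\to N\to N_{S/Y}\to\cO_S(2)\to0 .
\end{equation}
Since $N$ has rank $2$ and determinant $K_S(2)$, we have
$N^\vee\otimes K_S\simeq N(-2)$. Serre duality, \eqref{star} and \eqref{normal}
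twisted by $\cO(-2)$ give
\[
h^1(N)=h^1(N(-2))\leq h^0(\cO_S)=1 .
\]

The coboundary $\partial:H^0(\cO_S(2))\to H^1(N)$ assigns to a first-order
variation of the equation of $X$ the obstruction to moving $S$ along. Suppose
$\partial=0$. Then $S$ follows every $\xi\in H^1(T_X)$, so $[S]$ stays of type
$(2,2)$ to first order \cite{Bl}. This means that $[S]$ is orthogonal to
$\xi\cdot H^{3,1}(X)$. As the local period map is a submersion, these classes
fill the orthogonal complement of $H^4(G)$ in $H^{2,2}(X)$. Hence $[S]$ comes
from $G$ and $d=0$, a contradiction. So $h^1(N)=1$, the map $\partial$ is onto,
and $H^1(N_{S/Y})=0$.

By \eqref{quad}, the incidence variety
$\{(S',X'):S'\subset X'\}\subset\mathcal S\times\PP^{39}$ is a projective bundle
over a smooth neighborhood of $[S]$. At $(S,X)$, the differential of its
projection to $\PP^{39}$ has cokernel $\mathrm{Im}\,\partial=\mathbb C$. Its
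image therefore has dimension at least $38$ in $\PP^{39}$, and at least $23$ in
$\mathcal M$. All smooth members of $\mathcal S$ have the invariants of $S$, so
the fourfolds containing them lie in $\mathcal M_S$. Thus they are dense in it.

Finally, $H^2(N)^\vee=\mathrm{Hom}(N^\vee(2),\cO_S)=0$. Indeed, a nonzero map
would split, as $N^\vee(2)$ is globally generated, and
$N\simeq\cO_S(2)\oplus K_S$ would have $h^1=0$. Now \eqref{numbers} follows from
Riemann--Roch and \eqref{normal}.
\end{proof}

\subsection{Checking the hypotheses}

The differential of the Pl\"ucker equations $\frac12\omega\wedge\omega=0$
identifies $N_{G/\PP^9}(-2)$ with
$\cQ^\vee\subset V^\vee\otimes\cO\simeq\bigwedge^4V\otimes\cO$.

\begin{lemma}\label{reduce}
Let $S\subset Y$ be a smooth surface that lies in no $\GG(1,3)$. (This is
automatic if $S$ spans at least a $\PP^5$.) If
\[
\alpha:H^1(N_{S/\PP^9}(-2))\to H^1(\cQ^\vee|_S)
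\]
is injective, then \eqref{star} holds. The source of $\alpha$ is unchanged if
$\PP^9$ is replaced by the span of $S$.
\end{lemma}

\begin{proof}
The first assumption says that $H^0(\cQ^\vee|_S)=0$, so
$H^1(N_{S/G}(-2))=\ker\alpha$. The rest follows from
$H^0(\cO_S(-1))=H^1(\cO_S(-1))=0$.
\end{proof}

\begin{lemma}\label{quadrics}
Let $H$ be an ample divisor on a smooth rational surface $S$. Suppose that $|H|$
contains an integral curve of arithmetic genus $g$, and that $H^2\geq2g+1$. Then
$H$ gives a projectively normal embedding, and $H^1(\cO_S(k))=0$ for $k\geq0$.
The image is cut out by quadrics if $H^2\geq2g+2$, or if a smooth
$\Gamma\in|H|$ is not hyperelliptic and has $H^0(H|_\Gamma-K_\Gamma)=0$.
\end{lemma}

\begin{proof}
Restrict to the integral curve and use $H^1(\cO_S)=0$. This shows that $|H|$ is
base point free, and gives the vanishing by induction on $k$. Hence the section
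ring of a smooth $\Gamma\in|H|$ is the quotient of that of $S$ by a linear form,
so generators and relations lift from $\Gamma$ to $S$. For curves, the
assertions are the theorems of Castelnuovo--Mumford and Fujita--Saint-Donat
(see \cite{GL}) and, for quadrics in degree $2g+1$, \cite[Theorem~2]{GL}.
\end{proof}

\subsection{A way to embed surfaces in a del Pezzo fivefold}

Let $S\subset\PP^n$ be a smooth, nondegenerate, linearly normal rational
surface. Let $C=\{x=0\}$ be an integral hyperplane section whose only
singularities are nodes $o_1,\dots,o_\delta$. Let $p_i,q_i$ be the points over
$o_i$ on the normalization $\tilde C$, and put $\Delta=\sum(p_i+q_i)$.

\begin{lemma}\label{embed}
Suppose $H|_{\tilde C}-\Delta\sim D+D'$. Let $u=(u_1,u_2)$ and
$w=(w_1,w_2,w_3)$ be bases of a pencil in $|D|$ and of a net in $|D'|$, both
without base points. Assume that
\begin{enumerate}[\rm(i)]
\item the products $u_jw_k$ span $H^0(D+D')$, and $h^0(D+D')\leq5$;
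\item $u(p_i)\wedge u(q_i)\neq0$ for all $i$;
\item the $\delta$ vectors $w(p_i)\wedge w(q_i)$ are linearly independent.
\end{enumerate}
Then a linear embedding $\PP^n\subset\PP^9$ sends $S$ into a smooth hyperplane
section of $G$, with $b=\deg D+\delta$.
\end{lemma}

\begin{proof}
Write $V=\langle v_1,v_2\rangle\oplus W$ and view $w$ as $W$-valued. The
sections of $D+D'$ are the sections of $H|_C$ vanishing at the nodes. Hence
$u_1w$ and $u_2w$ lift to $\mu_1,\mu_2\in W\otimes H^0(S,H)$. As
$\mu_1\wedge\mu_2$ vanishes on $C$, it equals $x\zeta$ with
$\zeta\in\bigwedge^2W\otimes H^0(S,H)$. Put
\[
\omega=\frac1x\,(xv_1+\mu_1)\wedge(xv_2+\mu_2)
=x\,v_1\wedge v_2+v_1\wedge\mu_2-v_2\wedge\mu_1+\zeta .
\]
Its ten coordinates are linear forms, and $\omega\wedge\omega=0$ on $S$.

Take analytic coordinates $s,t$ at $o_i$ with $x=st$. With suitable
trivializations, the linear part of $\mu_j$ is
$s\,u_j(p_i)w(p_i)+t\,u_j(q_i)w(q_i)$. By (ii), $\zeta(o_i)$ is a nonzero
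multiple of $w(p_i)\wedge w(q_i)$. So, by (iii), combinations of the coordinates
of $\zeta$ take arbitrary values at the nodes. By (i), $x$ and the coordinates
of $\mu_1,\mu_2$ span the linear forms vanishing at the nodes. Thus the
coordinates of $\omega$ span $H^0(S,H)$, and $\omega$ is a linear embedding.

By (i) there is a nontrivial relation $u_1\ell_1(w)+u_2\ell_2(w)=0$ with
$\ell_j\in W^\vee$. The forms $\ell_1,\ell_2$ are independent, since $\tilde C$
is integral. The relation lifts to $\ell_1(\mu_1)+\ell_2(\mu_2)=\lambda x$ with
$\lambda\in\mathbb C$. This is a skew form of rank $4$ vanishing on $\omega$.

We may assume that $u_2$ has no zero on $\Delta$. The section $v_1^*$ of
$\cU^\vee|_S$ vanishes on the scheme $\{x=\mu_2=0\}$. It consists of the divisor
of $u_2$ and of the nodes, which are reduced points of it by the formula for the
linear part of $\mu_2$. This gives $b$.
\end{proof}

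\section{Descriptions of the divisors}\label{descr}

We construct a surface $S\subset Y$ satisfying \eqref{quad} for each case of
Table~\ref{table}. The cases are numbered as in \cite[Table~1]{St}.

\subsection{Conic bundles}\label{conic}

Let $P=\PP(\cO(k_1)\oplus\cO(k_2)\oplus\cO(k_3))$ be a rational normal threefold
scroll of degree $e=k_1+k_2+k_3$, with fiber class $f$. Let $t$ be an affine
coordinate on the base $\PP^1$. A basis of $H^0(P,H)$ consists of the monomials
$t^ix$, $t^iy$, $t^iz$, with $i$ at most $k_1,k_2,k_3$ respectively.

Fix a basis $v_0,\dots,v_4$ of $V$ and an integer $m\in\{1,2,3\}$. For
$1\leq i\leq4$, put
\[
r_i=v_{i-1}+tv_i,\ \ \epsilon_i=1\quad(i\leq m),\qquad
r_i=v_i,\ \ \epsilon_i=0\quad(i>m).
\]
The $r_i$ embed $\bigoplus\cO(-\epsilon_i)$ as a subbundle of
$V\otimes\cO_{\PP^1}$. Choose general sections
$c_{ij}\in H^0(P,H-(\epsilon_i+\epsilon_j)f)$ and put
$\omega=\sum_{i<j}c_{ij}\,r_i\wedge r_j$. Then
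\begin{equation}\label{pf}
\tfrac12\,\omega\wedge\omega=\Phi\cdot r_1\wedge r_2\wedge r_3\wedge r_4,\qquad
\Phi=c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23}.
\end{equation}

We claim that, in the cases below, the coordinates $\omega_{ij}$ of $\omega$
span $H^0(P,H)$ and satisfy a linear relation of rank $4$. This is an open
condition on the $c_{ij}$, so one example suffices in each case. Indices are in
lexicographic order.
\begin{center}\footnotesize
\begin{tabular}{c|c|c|l|l}
Case&$(k_i)$&$m$&$c_{12},\dots,c_{34}$&$\omega_{01},\dots,\omega_{34}$\\\hline
4&$1,1,1$&1&$x,y,z,0,0,x$&$0,x,y,z,tx,ty,tz,0,0,x$\\
8&$2,1,1$&1&$x,y,z,t^2x,0,x$&$0,x,y,z,tx,ty,tz,t^2x,0,x$\\
5&$2,2,1$&1&$x,y,z,t^2x,t^2y,x$&$0,x,y,z,tx,ty,tz,t^2x,t^2y,x$\\
2&$1,1,1$&2&$0,x,y,y,z,0$&$0,0,x,y,0,tx+y,ty+z,ty,tz,0$\\
14&$2,2,1$&2&$x,y,z,ty,0,x$&$x,tx,y,z,t^2x,2ty,tz,t^2y,0,x$\\
11&$2,2,2$&2&$x,y,z,ty,tz,x$&$x,tx,y,z,t^2x,2ty,2tz,t^2y,t^2z,x$\\
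17&$2,2,2$&3&$x,y,y,z,0,z$&$x,tx+y,ty,y,t^2x+ty+z,t^2y+tz,ty,t^2z,z,tz$
\end{tabular}
\end{center}
The relation is $\omega_{02}=\omega_{34}$ for $m=1$, $\omega_{01}=\omega_{34}$
for $m=2$, and $\omega_{03}=\omega_{14}$ for $m=3$.

Thus $\omega$ embeds the span of $P$ in the span of a smooth $Y$. By \eqref{pf},
\[
S:=P\cap G=\{\Phi=0\}\in|2H-mf| .
\]
The sections $c_{13},c_{14},c_{23},c_{24}$ vary in base point free systems, so
general ones have no common zero on $P$. Where one of them is nonzero, the
universal hypersurface $\Phi=0$ is smooth, as we see by varying its partner in
\eqref{pf}. By generic smoothness, $S$ is a smooth conic bundle over $\PP^1$,
hence rational. It spans the same space as $P$ and is linearly normal, because
$\cO_P(mf-H)$ has no cohomology.

The section $v_4^*$ of $\cU^\vee|_S$ vanishes on $\{c_{14}=c_{24}=c_{34}=0\}$,
which has length $(H-f)^mH^{3-m}=e-m$. By adjunction, $K_S=-H+(e-m-2)f$. Hence
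\[
(a,b)=(e,e-m),\qquad g=e-m-1,\qquad K_S^2=8-2e+3m .
\]
Since $\deg S=2e-m\geq2g+2$, Lemma~\ref{quadrics} gives \eqref{quad}.

\subsection{Blown-up del Pezzo surfaces}\label{blow}

Let $S'\subset\PP^{g-1}$ be one of the smooth surfaces below, with hyperplane
class $A$, and put $H'=A-K_{S'}$. The curves in $|H'|$ have arithmetic genus
$g$.
\begin{center}\small
\begin{tabular}{c|l|c|c|c|c|c}
Case&$S'$&$g$&$H'^2$&$s$&$\delta$&$\gamma=g-\delta$\\\hline
15&plane&3&16&7&3&0\\
19&plane&3&16&6&3&0\\
10&quadric&4&18&8&2&2\\
13&cubic scroll&5&21&9&3&2\\
21&quartic del Pezzo&5&16&4&3&2\\
16&quartic del Pezzo&5&16&5&2&3
\end{tabular}
\end{center}
We first choose a $\delta$-nodal curve $C\in|H'|$, and only then the $s$ points
to be blown up.

\subsubsection*{The curve and the pencil}
Blowing up $\delta$ general points of $S'$ gives a del Pezzo surface $T$, with
exceptional curves $F_i$. Put $M=A-\sum F_i$. We choose $\tilde C$ in
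$|H'-2\sum F_i|=|M-K_T|$, and a pencil $u$ on it, as follows.
\begin{itemize}
\item Cases 15 and 19. The quadratic Cremona map $\kappa:T\to\PP^2$ sends the
$F_i$ to the sides of a triangle. Let $\tilde C$ be the preimage of a general
conic, and let $u:\tilde C\to\PP^1$ be an isomorphism.
\item Cases 10, 13 and 21. Here $|M|$ is a conic fibration or, in case 21, the
anticanonical pencil of a del Pezzo surface of degree $1$. Let $\tilde C$ be
general, and let $u$ be the double cover of $\PP^1$ cut by $|M|$.
\item Case 16. Here $|M|=|-K_T|$ is a double cover of the plane. Let $\tilde C$
be the preimage of a general conic, and let $u$ be its map to that conic.
\end{itemize}
In each case $\tilde C$ is general in a big and base point free system. So it is
smooth, connected, and meets each $F_i$ in two distinct points $p_i,q_i$. Its
image $C\subset S'$ has $\delta$ nodes, and $\tilde C$ has genus $\gamma$.
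Condition (ii) of Lemma~\ref{embed} is clear in cases 15 and 19. In the other
cases it holds because $M\cdot F_i=1$ and $|M|$ has no base point on $F_i$. (In
case 21 all members of $|M|$ are irreducible, so none contains $F_i$.)

\subsubsection*{The surface}
Let $\pi:S\to S'$ be the blow-up of very general points $z_1,\dots,z_s\in C$,
with exceptional curves $E_j$. Identify $C$ with its strict transform, whose
class is
\[
H=H'-\textstyle\sum E_j=A-K_S .
\]
We have $H^2>0$. A curve on $S$ disjoint from $C$ would give a relation
$\sum n_jz_j\sim L|_C$, with $L\in\mathrm{Pic}(S')$ and $\sum n_j>0$. As $g>0$,
none of these countably many relations holds for very general points. So $H$ is
ample.

Except in case 16, we have $H^2\geq2g+2$. In case 16, $H^2=2g+1$, a smooth
$\Gamma\in|H|$ is canonically embedded in $\PP^4$ by $A$, and
$H|_\Gamma-K_\Gamma=A|_\Gamma-\sum z_j$ is not effective because the $z_j$ span
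$\PP^4$. By Lemma~\ref{quadrics}, $S$ is always projectively normal and cut out
by quadrics.

\subsubsection*{The net}
Let $D$ be the class of the pencil $u$, and $D'=H|_{\tilde C}-\Delta-D$. We
check conditions (i) and (iii) of Lemma~\ref{embed}.

In case 15, $\deg D'=2$. Take $w=\kappa|_{\tilde C}$. Then (i) is clear, and
(iii) says that the sides of a triangle are not concurrent. In case 19,
$\deg D'=3$ and we take a general net. Both conditions are open. The first holds
for the net $(1,t^2,t^3)$, and the second for the previous net multiplied by a
general linear form.

In the other cases $\deg D'=\gamma+2$. Since $s\geq\gamma$, our choice of the
$z_j$ makes $D'$ a \emph{general} line bundle of this degree. So $|D'|$ is a
base point free net, which we take for $w$. By the base point free pencil trick,
the relations among the six products $u_jw_k$ form a space of dimension
$h^0(D'-D)=1$. Since $h^0(D+D')=5$, we get (i).

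If $\delta=2$, subtracting any three points of $\Delta$ from $D'$ leaves a
general bundle of degree $\gamma-1$, which has no sections. This gives (iii). If
$\delta=3$, then $\gamma=2$ and (iii) is an open condition on
$\mathrm{Pic}^4(\tilde C)$. Exchanging $p_2$ and $q_2$ if necessary, assume
$u(p_1)\neq u(q_2)$, and test the condition on $D+q_1+p_2$. This bundle sends
$q_1$ and $p_2$ to a single point of $\PP^2$, and the projection from that point
is $u$. So the first two chords $\overline{w(p_i)w(q_i)}$ are distinct lines
through the point, and the third misses it by (ii).

Lemma~\ref{embed} now embeds $S$ in $Y$, and \eqref{quad} holds. The invariants
are
\[
\deg S=H'^2-s,\qquad K_S^2=K_{S'}^2-s,\qquad b=\deg D+\delta .
\]

\subsection{Alternative surfaces}\label{alt}

The surfaces above suffice for all nine divisors. We add four more in order to
recover every description given in \cite{St}.

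Cases 1 and 7 are the quadric and the cubic scroll of \cite[Section~7]{DIM}.
They are the sections by two general hyperplanes of the Schubert varieties of
lines in a $\PP^3$ and of lines meeting a line. Both satisfy \eqref{quad}.

For cases 3 and 12, take on $Y$ the bundle $\cF=\bigwedge^2\cQ=\cQ^\vee(1)$,
respectively $\cF=\cU^\vee\oplus\cU^\vee\oplus\cO$. It is globally generated,
of odd rank, with determinant $\cO(2)$. A general skew map $\cF^\vee\to\cF$ is
transverse to the rank strata, so it has corank $3$ along a smooth surface $S$.
The class of $S$ in $Y$ is $(c_1c_2-c_3)(\cF)$ \cite{HT}, which equals
$\sigma_3+\sigma_1\sigma_2+2\sigma_1^3$, respectively
$2\sigma_1^3+2\sigma_1\sigma_{1,1}$. Thus $(a,b)=(9,5)$, respectively $(8,6)$.
The resolutions of the generic Pfaffian ideal \cite{BE} and of its square
\cite{BS} pull back to
\begin{gather}
0\to\cO(-2)\to\cF^\vee\to\cF\to\cI_S(2)\to0,\label{res1}\\
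0\to\textstyle\bigwedge^2\cF^\vee\to\mathcal End(\cF)/\cO\to
\mathrm{Sym}^2\cF\to\cI_S^2(4)\to0.\label{res2}
\end{gather}
By Bott's theorem, the twists of $\cO$, $\cU$, $\mathrm{Sym}^2\cU$, $\cQ$ and
$\cQ^\vee$ have no intermediate cohomology on $G$, hence none on $Y$. Also
$\cF(-2)$ and its Serre dual $\cF^\vee(-2)$ have no sections, so they have no
cohomology. Now \eqref{res1} gives \eqref{quad}, $K_S=0$, $h^0(\cO_S)=1$ and
$h^1(\cO_S)=0$. So $S$ is a K3 surface of degree $14$.

\subsection{The theorem}

We prove \eqref{star} for all these surfaces in Section~\ref{comp}.
Proposition~\ref{criterion} then applies, and \eqref{disc} and \eqref{numbers}
fill in the last five columns of Table~\ref{table}. We obtain the following.

\begin{theorem}[Staglian\`o]\label{main}
For each row of Table~\ref{table}, the Hilbert scheme of $Y$ has a generically
smooth irreducible component whose general member is a smooth surface with the
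listed invariants. The closure in $\mathcal M$ of the locus of GM fourfolds
containing a smooth member of this component is the preimage under $\mathfrak p$
of the listed divisor. This describes each of the nine components of
\[
\mathfrak p^{-1}(\cD'_{10}\cup\cD''_{10}\cup\cD_{12}\cup\cD_{16}\cup\cD'_{18}
\cup\cD''_{18}\cup\cD_{20}\cup\cD_{24}\cup\cD'_{26}).
\]
\end{theorem}

\begin{corollary}
A general fourfold in any of these nine divisors contains a smooth rational
surface that deforms in $Y$ to one constructed in Subsection~\ref{conic}
or~\ref{blow}.
\end{corollary}

\begin{remark}
For the invariants of case 14, \cite{St} obtains a locus of codimension at most
$2$. Our family gives a divisor. Rows 6, 9, 18 and 20 of \cite[Table~1]{St}
concern loci of higher codimension, and its last column counts secant curves.
These data do not enter the description of the divisors, and we do not treat
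them.
\end{remark}

\section{Computations: the vanishing of $H^1(N_{S/Y}(-2))$}\label{comp}

\subsection{Conic bundles}\label{van-conic}

A smooth rational normal scroll $P$ of dimension $n$ and degree $e$ has, in its
span, a normal bundle $N_P$ that fits in
\begin{equation}\label{scroll}
0\to T_{P/\PP^1}(2f)\to N_P\to\cO_P(H+2f)^{\oplus(e-n)}\to0 .
\end{equation}
Indeed, $P$ is swept out by the spans of corresponding points on $n$ rational
normal curves. Let $W_0\subset W_1\subset\cO_{\PP^1}^{\oplus(e+n)}$ be the
subbundles spanned by these points and by their tangent lines. Then
$W_1/W_0\simeq W_0(2)$. Also
$\cO^{\oplus(e+n)}/W_1\simeq\cO(2)^{\oplus(e-n)}$, since a rational normal curve
of degree $k$ has normal bundle $\cO_{\PP^1}(k+2)^{\oplus(k-1)}$. On $P$, the
affine tangent spaces form the preimage in $W_1$ of the tautological subbundle
$\cO_P(2f-H)\subset W_0(2f)$. This gives \eqref{scroll}.

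Let $S\subset P$ be as in Subsection~\ref{conic}. Twist \eqref{scroll} by $-2H$
and restrict it to $S$. The first term has no cohomology on any conic, because
$T_{\PP^2}(-2)$ and $T_{\PP^2}(-4)$ have none. The last term is zero if $e=3$.
In the other cases $e-m\geq3$, so
\[
H^1(\cO_S(2f-H))^\vee=H^1(\cO_S((e-m-4)f))=0 .
\]
Thus $H^1(N_P(-2)|_S)=0$. Since $N_{S/P}(-2)=\cO_S(-mf)$, the map
\[
\beta:H^1(\cO_S(-mf))\to H^1(N_{S/\PP^9}(-2))
\]
is onto. By Lemma~\ref{reduce}, it suffices to show that $\alpha\beta$ is
injective.

Differentiating \eqref{pf} along $S$ shows that $\alpha\beta$ is induced by
\[
\rho=r_1\wedge r_2\wedge r_3\wedge r_4:\
\cO_S(-mf)\to\cQ^\vee|_S\subset V^\vee\otimes\cO_S .
\]
Let $\phi:S\to\PP^1$ be the projection. The subsheaf $\phi_*(\cQ^\vee|_S)$ of
$V^\vee\otimes\cO_{\PP^1}$ has rank $1$. Otherwise the general conic would span
a plane $\GG(1,2)\subset G$, contrary to $P\cap G=S$. Since $\rho$ vanishes
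nowhere, it identifies $\cO_{\PP^1}(-m)$ with $\phi_*(\cQ^\vee|_S)$. Hence
$\alpha\beta$ is the edge map
$H^1(\phi_*(\cQ^\vee|_S))\to H^1(\cQ^\vee|_S)$ of the Leray spectral sequence,
which is injective.

\subsection{Blown-up del Pezzo surfaces}\label{van-blow}

Let $S$ be as in Subsection~\ref{blow}. Write $N_S$ and $N_{S'}$ for the normal
bundles of $S$ and $S'$ in their spans. By Lemma~\ref{reduce} and Serre duality,
it suffices to show that $H^1(N_S^\vee(H+A))=0$. We transfer this question to
$S'$, whose equations are much simpler.

Let $J(L)$ denote the bundle of $1$-jets of a line bundle $L$. Tensor the
sequence
\[
0\to N_S^\vee(H)\to H^0(H)\otimes\cO_S\to J(H)\to0
\]
with $A=K_S+H$. As $H^1(A)=0$, our group is the cokernel of
\[
H^0(H)\otimes H^0(A)\to H^0(J(H)\otimes A).
\]
This map is the restriction of sections of $H\boxtimes A$ to the first
infinitesimal neighborhood of the diagonal of $S\times S$. Exchanging the
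factors identifies it with
\[
H^0(A)\otimes H^0(H)\to H^0(J(A)\otimes H).
\]
Now $|A|$ defines $\pi$. So $H^0(A)\otimes\cO_S\to J(A)$ has kernel
$\pi^*N_{S'}^\vee(A)$ and cokernel $\Omega_{S/S'}(A)=\bigoplus\cO_{E_j}(-2)$.
After tensoring with $H$, the cokernel becomes $\bigoplus\cO_{E_j}(-1)$, which
has no sections. Since $A+H=2A-K_S$, we get an injection
\begin{equation}\label{transfer}
H^1(N_S^\vee(H+A))\hookrightarrow
H^1\bigl(S,\pi^*N^\vee_{S'}(2A)\otimes\cO(-K_S)\bigr).
\end{equation}

Next, $H^1(-K_S)=0$. Indeed, $H^0(-K_{S'})$ restricts injectively to $C$,
because $-K_{S'}-C\sim-A$. Its dimension is $K_{S'}^2+1\geq s$, so the general
points $z_j\in C$ impose independent conditions on it.

The plane, the quadric and the quartic del Pezzo surface are complete
intersections of $0$, $1$ and $2$ quadrics. For them $N^\vee_{S'}(2A)$ is
trivial, so the right side of \eqref{transfer} vanishes. For the cubic scroll,
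its three quadrics give
\[
0\to\cO(K_{S'}+A)\to\cO^{\oplus3}\to N^\vee_{S'}(2A)\to0,
\]
and we also need $H^2(\pi^*(K_{S'}+A)-K_S)=0$. This holds because the Serre dual
divisor has degree $-3$ on the rulings.

\subsection{The alternative surfaces}

In case 1, the quadric parametrizes the lines meeting two skew lines, and
\[
N_{S/Y}=\cU^\vee|_S\oplus\cO_S(H)=\cO(1,0)\oplus\cO(0,1)\oplus\cO(1,1).
\]
So \eqref{star} is clear.

In case 7, the scroll passes through three general points of its Schubert
variety. The corresponding lines span $\PP^4$, so the scroll lies in no
$\GG(1,3)$. By \eqref{scroll}, $N_S(-2)$ is an extension of $\cO_S(2f-H)$ by
$\cO_S(-f)$. Neither has cohomology, so Lemma~\ref{reduce} applies.

In cases 3 and 12, $H^1(N_{S/Y}(-2))$ is dual to $H^1(\cI_S/\cI_S^2(2))$, which
embeds in $H^2(\cI_S^2(2))$ by \eqref{quad}. By \eqref{res2}, it suffices to
have, on $Y$,
\[
H^2((\mathrm{Sym}^2\cF)(-2))=H^3(\mathcal End(\cF)(-2))
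=H^4((\textstyle\bigwedge^2\cF^\vee)(-2))=0 .
\]
The vanishings recalled in Subsection~\ref{alt} cover all of these, except the
first two in case 3. Those also follow from Bott's theorem on $G$: the bundles
$\mathrm{Sym}^2\cQ^\vee$, $\mathcal End(\cQ)(-2)$ and $\mathcal End(\cQ)(-3)$
have no cohomology, and $(\mathrm{Sym}^2\cQ^\vee)(-1)$ has cohomology only in
degree $2$. This completes the proof of Theorem~\ref{main}. \qed

\begin{table}[htbp]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|l|c|c|c|c|c|c|c|c|c|}
\hline
Case&Surface&$\deg$&$g$&$K_S^2$&$(a,b)$&$(S)^2_X$&Divisor&
$h^0(\cI_S(2))$&$h^0(N_{S/Y})$&$h^0(N_{S/X})$\\\hline\hline
1&quadric&2&0&8&$(1,1)$&3&$\cD'_{10}$&31&8&0\\
2&quartic scroll&4&0&8&$(3,1)$&5&$\cD'_{10}$&25&14&0\\
3&K3&14&8&0&$(9,5)$&23&$\cD'_{10}$&10&39&10\\\hline
4&del Pezzo&5&1&5&$(3,2)$&5&$\cD''_{10}$&24&18&3\\
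5&rational&9&3&1&$(5,4)$&11&$\cD''_{10}$&16&28&5\\\hline
7&cubic scroll&3&0&8&$(2,1)$&4&$\cD_{12}$&28&11&0\\
8&rational&7&2&3&$(4,3)$&8&$\cD_{12}$&20&23&4\\\hline
10&rational&10&4&0&$(6,4)$&14&$\cD_{16}$&15&29&5\\
11&rational&10&3&2&$(6,4)$&14&$\cD_{16}$&13&29&3\\
12&K3&14&8&0&$(8,6)$&24&$\cD_{16}$&10&38&9\\\hline
13&rational&12&5&$-1$&$(7,5)$&19&$\cD'_{18}$&11&32&4\\
14&rational&8&2&4&$(5,3)$&11&$\cD'_{18}$&17&24&2\\\hline
15&rational&9&3&2&$(5,4)$&13&$\cD''_{18}$&16&26&3\\
16&rational&11&5&$-1$&$(7,4)$&17&$\cD''_{18}$&14&30&5\\\hline
17&rational&9&2&5&$(6,3)$&14&$\cD_{20}$&14&25&0\\\hline
19&rational&10&3&3&$(6,4)$&16&$\cD_{24}$&13&27&1\\\hline
21&rational&12&5&0&$(7,5)$&21&$\cD'_{26}$&11&30&2\\\hline
\end{tabular}
\medskip
\caption{Surfaces $S\subset Y$ of class $a\sigma_{3,1}+b\sigma_{2,2}$ and the
divisors they describe.}
\label{table}
\end{table}

\end{document}
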